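\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}_m}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Universally Robust Private Information Retrieval\\ at Exact Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In robust $T$-private information retrieval (PIR), a user obtains one of $K$ messages from whichever $N$ of $M$ replicated databases respond, and hides its choice from every group of $T$ databases. Sun and Jafar found the capacity to be $C_N=(1+T/N+\cdots+T^{K-1}/N^{K-1})^{-1}$, using queries designed for one value of $N$. The known schemes that adapt to an unknown $N$ have rate $1-T/N$, which is optimal only in the limit $K\to\infty$. We show that for all $K$, $T$ and $M$, one set of queries attains $C_N$ exactly for every $N\in\{T,\dots,M\}$ at once. The same queries attain the capacity with Byzantine databases, for every admissible number of them. Our messages have size exponential in $K$, and we prove that this is unavoidable. If $T<N$ and either $T\ge 2$ or $M>N$, every scheme that attains $C_N$ has messages of at least $N(N/\gcd(N,T))^{K-2}$ bits, even if it is nonlinear and its answers vary in length. For colluding databases and variable-length answers, the previous lower bound was $N-T$.
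\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{CGKS} allows a user to read a message from a set of databases without disclosing which message it wants. For long messages the cost of a scheme is essentially its download, and the best ratio of message size to download is called the capacity \cite{SJ17}. Suppose that $K$ messages are replicated on $M$ databases, that any $T$ databases may collude, and that only $N$ databases respond \cite{BS}. Sun and Jafar \cite{SJ18} proved that the capacity is
\begin{equation}\label{eq:CN}
C_N=\left(1+\frac TN+\frac{T^2}{N^2}+\cdots+\frac{T^{K-1}}{N^{K-1}}\right)^{-1}.
\end{equation}
Their user need not know which databases will respond, but it must know how many. The same is true of the extensions to Byzantine databases \cite{BU19} and, most recently, to coded storage with unresponsive and Byzantine databases \cite{SZ26}.

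Schemes that do without this knowledge are called \emph{universally robust}, or adaptive. Each database sends its answer as a stream, and the more databases respond, the sooner the user can stop reading. Tajeddine and El Rouayheb \cite{TR17} considered a varying number of responses for coded storage without collusion. For our setting, the Staircase-PIR scheme of Bitar and El Rouayheb \cite{BR18}, which is built from communication efficient secret sharing \cite{HLKB}, has rate $1-T/N$ for all $N>T$ at once. Zhu and Tang \cite{ZT25} extended this to secure coded storage, with the same rate in the replicated case. The rate $1-T/N$ is the limit of $C_N$ as $K\to\infty$ and is strictly below $C_N$ for every $K$. As far as we know, it has remained open whether the exact capacities can be attained together.

Our main result is that they can: a single scheme has rate exactly $C_N$ for every $N\in\{T,\dots,M\}$. The obstacle is that the scheme of \cite{SJ18} downloads single symbols, sums of two symbols, sums of three, and so on, in proportions dictated by $T/N$. The numbers of sums of the various kinds are not monotone in $N$, so one cannot pass from $N$ to $N-1$ just by listing more of them. We arrange instead that the sums needed for $N$ responses are linear combinations of the sums needed for $N-1$.

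Our second result concerns the message size, whose optimization was raised in \cite{SJ18}. Zhang and Xu \cite{ZX19} proved an exponential lower bound for linear $T$-private schemes with a fixed total download. If the answer lengths may depend on the query, the situation can be very different. For $T=1$ and $M=N$, Tian, Sun and Chen \cite{TSC} attain capacity with $N-1$ bits per message. For $T\ge2$, Dornadula, Pant, Kurri and Krishnan \cite{DPKK} proved a lower bound of $N-T$ symbols for uniformly decomposable schemes and asked whether it can be met. We prove an exponential lower bound for all schemes as soon as there is either collusion or a spare database. It shows that for $T\ge 2$ the message size of our universal scheme is optimal up to a factor independent of $K$.

{\it Notation: We write $[a:b]=\{a,\dots,b\}$, $\Z$ for the integers modulo $m$, and $A_{\cJ}=(A_n)_{n\in\cJ}$. The complement of $\cS$ in $[1:K]$ is $\overline{\cS}$. For a vector $u$, the vector of its first $j$ entries is $u|_j$. Entropies are in bits.}

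\section{Problem Statement}\label{sec:model}
\subsection{Robust $T$-private PIR}
Let $K\ge2$ and $1\le T<M$. The messages $W_1,\dots,W_K$ are independent, and each is uniform on a finite set of size $2^L>1$. All of them are stored at each of $M$ databases. A user who wants $W_\theta$ draws discrete random queries $Q^{[\theta]}=(Q_1^{[\theta]},\dots,Q_M^{[\theta]})$ independently of the messages. Database $n$ receives $Q_n^{[\theta]}$ and returns $A_n^{[\theta]}$, which is a fixed function of that query and the messages. We require
\begin{equation}\label{eq:priv}
\text{[Privacy]}\qquad\text{the distribution of $Q_{\cT}^{[\theta]}$ does not depend on $\theta$, whenever $|\cT|\le T$.}
\end{equation}
For $N\in[T:M]$, the scheme is \emph{$N$-robust} if, for every $\theta$,
\begin{equation}\label{eq:corr}
\text{[Correctness]}\qquad H\big(W_\theta\mid A_{\cN}^{[\theta]},Q^{[\theta]}\big)=0\quad\text{whenever } |\cN|=N.
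\end{equation}
An $N$-robust scheme \emph{attains capacity} if
\begin{equation}\label{eq:attain}
\sum_{n\in\cN}H\big(A_n^{[\theta]}\mid Q_n^{[\theta]}\big)\le \frac{L}{C_N}\quad\text{whenever } |\cN|=N.
\end{equation}
Condition \eqref{eq:attain} holds for a scheme of rate $C_N$ whether the download is measured by the entropies of the answers, as in \cite{SJ18}, by their fixed lengths, or by their expected lengths, as in \cite{TSC,DPKK}.

\subsection{Universally Robust $T$-private PIR}
We use the model of \cite{BR18,ZT25}. Each answer is a string over a finite alphabet, and lengths are measured in bits. A private scheme is \emph{universally robust} with prefix lengths $D_M\le\cdots\le D_T$ if, for every $N\in[T:M]$, the prefixes of length $D_N$ of the answers form an $N$-robust scheme. Neither the queries nor the answers depend on $N$. The user may stop as soon as, for some $N$, some $N$ databases have each delivered $D_N$ bits. The rates of the scheme are
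\[
R_N=\frac{L}{ND_N},\qquad N\in[T:M].
\]

\section{Main Results: Capacity and Message Size}\label{sec:main}
Define the following integers, none of which depends on $K$:
\[
\nu_N=\frac{N}{\gcd(N,T)},\qquad m=\lcm(\nu_{T+1},\dots,\nu_M),\qquad \lambda=\lcm(T,1,2,\dots,M-T).
\]

\begin{theorem}\label{thm:main}
There is a universally robust $T$-private PIR scheme with
\[
R_N=C_N\qquad\text{simultaneously for all }N\in[T:M].
\]
It is linear over any field $\F$ with $q\ge Mm\lambda/T$, and each message consists of $\lambda m^{K+1}$ symbols. Conversely, every universally robust scheme has $R_N\le C_N$ for all $N\in[T:M]$.
\end{theorem}

Thus there is no tradeoff among the rates $R_T,\dots,R_M$. Keeping a single value of $N$ gives back the theorem of \cite{SJ18}. For $N>T$ the rate exceeds that of \cite{BR18,ZT25} by the factor $1/(1-(T/N)^K)$. This factor tends to $1$ as $K$ grows, and it is large when $K$ is small and $T$ is close to $N$. For example, if $K=T=2$, then with three and four responses we obtain $3/5$ and $2/3$ in place of $1/3$ and $1/2$.

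The same scheme also corrects errors.

\begin{corollary}\label{cor:byz}
Let $N\le M$, $B\ge0$ and $N-2B\ge T$. In the scheme of Theorem \ref{thm:main}, the prefixes of length $D_{N-2B}$ from any $N$ databases determine the desired message even if $B$ of them are altered arbitrarily. The rate is $\frac{N-2B}{N}C_{N-2B}$, and no scheme achieves this with zero error using a shorter common prefix length.
\end{corollary}

This rate is the capacity found in \cite{BU19,SZ26} with queries designed for one pair $(N,B)$. Here the user may choose both numbers after the queries have been sent.

\begin{theorem}\label{thm:size}
Let $T<N\le M$, and consider any $N$-robust $T$-private scheme that attains capacity.
\begin{enumerate}
\item[(a)] If $T\ge2$, then $2^L$ is a perfect power with exponent $N\nu_N^{K-2}$.
\item[(b)] If $M>N$, then $2^L$ is a perfect power with exponent $N\nu_N^{K-1}$. This holds for $T=1$ as well.
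\end{enumerate}
In particular $L$ is at least the stated exponent, and it is a multiple of that exponent if the messages are bit strings.
\end{theorem}

No assumption is made on the form or the lengths of the answers. Part (a) extends the bound of \cite{ZX19} from linear schemes with fixed download to all schemes. For $M=N$, schemes with $N\nu_N^{K-2}$ symbols per message exist \cite{ZX19}, and for a range of parameters the symbols can be binary \cite{XZZ}, so the bound is then exact. Part (a) also answers the question of \cite{DPKK} in the negative: $N-T$ bits never suffice when $T\ge2$, and over any fixed alphabet $N-T$ symbols do not suffice once $K$ is large. Part (b) shows that for $T=1$, one spare database raises the required size from the $N-1$ bits of \cite{TSC} to at least $N^K$ bits.

Finally, let $T\ge2$ and apply (a) to every $N\in[T+1:M]$. A universal scheme that attains all the capacities must have $L\ge m^{K-1}$, even if its prefix lengths are allowed to depend on the queries. Together with Theorem \ref{thm:main}, this shows that for fixed $M$ and $T\ge 2$ the least possible message size is $\Theta(m^K)$ bits.

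\section{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}
As in \cite{SJ18}, we first fix a public query structure, which says which symbols are added together, and then specialize the symbols using MDS codes and private invertible matrices. The specialization follows the ideas of \cite{SJ18}. The new part is the query structure, which has one level for each $N$, with the levels nested.

Put $e=m\lambda$ and $e_N=e/N$ for $N\in[T:M]$. For $N\in[T+1:M]$ put
\[
\ell_N=m\Big(1-\frac TN\Big),\qquad d_N=\frac{\lambda}{N-T}.
\]
All of these are positive integers, because $T\mid\lambda$, $\nu_N\mid m$, $(N-T)\mid\lambda$ and $e_N=\ell_Nd_N$ for $N>T$. Also $q\ge Me_T\ge Mm>m$.

For $N>T$, the \emph{slots} of level $N$ are the elements of $\cI_N=\Z\times[1:d_N]$. The slot $(i,c)$ is \emph{open} for $\omega\in\Z$ if $\omega\in\{i,i+1,\dots,i+\ell_N-1\}$, and \emph{closed} otherwise. Hence:
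\begin{enumerate}
\item[(S1)] Level $N$ has $e/(N-T)$ slots.
\item[(S2)] For each $\omega$, exactly $e_N$ slots of level $N$ are open.
\item[(S3)] Each slot of level $N$ is closed for exactly $mT/N$ values of $\omega$.
\end{enumerate}
Let $E_N(\omega)\subseteq\F^{\cI_N}$ be the space of vectors supported on the slots open for $\omega$. The following lemma links consecutive levels. Its point is that the map $\Phi_N$ does not depend on $\omega$.

\begin{lemma}\label{lem:nest}
There are linear bijections $P_{N,\omega}:\F^{e_N}\to E_N(\omega)$, for $N\in[T+1:M]$ and $\omega\in\Z$, and linear maps $\Phi_N:\F^{\cI_{N-1}}\to\F^{\cI_N}$, for $N\in[T+2:M]$, such that
\begin{equation}\label{eq:nest}
\Phi_N P_{N-1,\omega}\,u=P_{N,\omega}\big(u|_{e_N}\big)\qquad\text{for all }\omega\in\Z,\ u\in\F^{e_{N-1}}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $N\in[T+2:M]$. We first find $\Phi_N$ with $\Phi_NE_{N-1}(\omega)=E_N(\omega)$ for all $\omega$. Call the entry in row $(i,c)$ and column $(j,c')$ \emph{allowed} if $j-i\in[0:\ell_N-\ell_{N-1}]$ modulo $m$, and set all other entries to zero. For an allowed entry,
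\[
\{j,\dots,j+\ell_{N-1}-1\}\subseteq\{i,\dots,i+\ell_N-1\}.
\]
So the row is open whenever the column is, and $\Phi_NE_{N-1}(\omega)\subseteq E_N(\omega)$.

Treat the allowed entries as distinct indeterminates and fix $\omega$. The open rows are $(\omega-a,c)$ with $0\le a<\ell_N$. Number them $s=0,\dots,e_N-1$ so that $a=\lfloor s/d_N\rfloor$. Likewise number the open columns $(\omega-b,c')$ by $s'=0,\dots,e_{N-1}-1$ so that $b=\lfloor s'/d_{N-1}\rfloor$. Match row $s$ to column
\[
s'=\lfloor\tau e_{N-1}\rfloor,\qquad\text{where }\tau=s/e_N\in[0,1).
\]
Distinct rows receive distinct columns because $e_{N-1}>e_N$. For a matched pair, $a=\lfloor\tau\ell_N\rfloor$ and $b=\lfloor\tau\ell_{N-1}\rfloor$, so $0\le a-b\le\ell_N-\ell_{N-1}$. Since $j-i=a-b$, every matched entry is allowed.

The minor formed by the open rows and their matched columns is therefore a nonzero polynomial, of degree at most one in each indeterminate. The product of these minors over all $\omega$ is a nonzero polynomial of degree at most $m<q$ in each indeterminate. Hence it is nonzero at some point with coordinates in $\F$. That point defines $\Phi_N$, and $\Phi_NE_{N-1}(\omega)=E_N(\omega)$ for every $\omega$.

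Now choose the bijections $P_{M,\omega}$ arbitrarily and work downward in $N$. As the first $e_N$ columns of $P_{N-1,\omega}$, take preimages in $E_{N-1}(\omega)$ of the columns of $P_{N,\omega}$. As the remaining columns, take a basis of $E_{N-1}(\omega)\cap\ker\Phi_N$. These columns form a basis of $E_{N-1}(\omega)$, and \eqref{eq:nest} holds.
\end{proof}

\subsection{$K=2$ Messages, $M=4$ Databases, $T=2$ Colluding Databases}
We illustrate the scheme before giving it in general. The target rates are $C_4=2/3$, $C_3=3/5$ and $C_2=1/2$. Here $m=6$, $e=12$ and $(e_4,e_3,e_2)=(3,4,6)$.

\subsubsection{Query Structure}
Level 4 has six slots $t_i$, $i\in\mathbb{Z}_6$, where $t_i$ is open for $i,i+1,i+2$. Level 3 has twelve slots $z_i,z_i'$, where $z_i$ and $z'_i$ are open for $i,i+1$. We may take $\Phi_4$ to be $t_i=z_i+z'_{i+1}$. The map $P_{3,\omega}$ places four symbols $a_1,\dots,a_4$ as
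\[
z_\omega=a_1,\qquad z_{\omega-1}=a_2-a_4,\qquad z'_{\omega-1}=a_3,\qquad z'_\omega=a_4,
\]
which gives $(t_\omega,t_{\omega-1},t_{\omega-2})=(a_1,a_2,a_3)$.

Each database works on $36$ blocks $(\omega_1,\omega_2)\in\mathbb{Z}_6^2$. A block has its own six symbols $a_1,\dots,a_6$ from $W_1$ and $b_1,\dots,b_6$ from $W_2$. The first four of each are placed according to $\omega_1$ and $\omega_2$ respectively, and added. In block $(2,3)$ the nonempty slots are
\[
\begin{array}{|c|c|c|c|c|}\hline
 & i=0 & i=1 & i=2 & i=3\\\hline
z_i & & a_2-a_4 & a_1+b_2-b_4 & b_1\\
z'_i & & a_3 & a_4+b_3 & b_4\\\hline
t_i & a_3 & a_2+b_3 & a_1+b_2 & b_1\\\hline
\end{array}
\]
The database first sends the nonempty $t_i$ of all blocks. It then completes level 3, which in this block takes two more symbols, $a_4+b_3$ and $b_4$. Last, it completes the list of all twelve symbols of each block. At the ends of the three stages it has sent $6(36-9)=162$, $12(36-16)=240$ and $432$ symbols.

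\subsubsection{Specialization}
Each message has $432$ symbols and is first multiplied by a private random invertible matrix. Suppose that $W_1$ is desired. In each block, the symbols $a_1,\dots,a_6$ of the four databases form a $(24,12)$ Reed--Solomon codeword. For each $\omega_2$ and $j$, the symbols $b_j$ also form such a codeword, as the database and $\omega_1$ vary.

A slot of level 4 is free of $W_1$ for three values of $\omega_1$, and a slot of level 3 for four. So four databases at level 4, or three at level 3, reveal $12$ entries of the codeword formed by the interference in that slot. The user reconstructs the interference and removes it. It is left with $4\cdot3$ or $3\cdot4$ entries of each desired codeword, which is enough. At level 2 it receives $2\cdot 6$ entries directly. The rates are $432/648=2/3$, $432/720=3/5$ and $432/864=1/2$.

\subsection{Arbitrary $K$, $M$ and $T$}
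Each message is a vector of $L_0=em^K=\lambda m^{K+1}$ symbols of $\F$, so $L=L_0\log_2q$.

\subsubsection{Query Structure}
The \emph{blocks} are the tuples $\bo=(\omega_1,\dots,\omega_K)\in\Z^K$. For each message $k$ and block $\bo$, the query to database $n$ specifies a vector $u_{n,k}(\bo)\in\F^{e_T}$ as a linear function of $W_k$. The query consists of the coefficients of these functions and nothing else.

The \emph{level-$T$ answer} of database $n$ is the list of all its vectors $u_{n,k}(\bo)$. For $N>T$, its \emph{level-$N$ answer} is the list of vectors
\begin{equation}\label{eq:y}
y_{n,N}(\bo)=\sum_{k=1}^K P_{N,\omega_k}\big(u_{n,k}(\bo)|_{e_N}\big)\in\F^{\cI_N},\qquad\bo\in\Z^K.
\end{equation}

Regard the entries of the level-$N$ answer as linear forms in the entries of the $u_{n,k}(\bo)$, and let $\mathcal{Y}_N$ be their span. By \eqref{eq:nest}, $y_{n,N}(\bo)=\Phi_Ny_{n,N-1}(\bo)$ for $N\ge T+2$, and $\mathcal{Y}_T$ contains all linear forms. Therefore
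\[
\mathcal{Y}_M\subseteq\mathcal{Y}_{M-1}\subseteq\cdots\subseteq\mathcal{Y}_T .
\]
A slot of $y_{n,N}(\bo)$ is identically zero if it is closed for all of $\omega_1,\dots,\omega_K$. By (S3), for each slot this happens in $(mT/N)^K$ blocks. By (S1),
\begin{equation}\label{eq:dim}
\dim\mathcal{Y}_N\le\frac{em^K}{N-T}\Big(1-\frac{T^K}{N^K}\Big)=\frac{L_0}{NC_N}\quad(N>T),
\qquad \dim\mathcal{Y}_T=Km^Ke_T=\frac{L_0}{TC_T}.
\end{equation}

Fix a public ordered basis of $\mathcal{Y}_T$ that begins with a basis of $\mathcal{Y}_M$, extends it to a basis of $\mathcal{Y}_{M-1}$, and so on. Every database sends the values of these forms in this order. By \eqref{eq:dim}, for each $N\in[T:M]$ the first $L_0/(NC_N)$ symbols of the stream determine the level-$N$ answer. We take $D_N$ to be the length of this prefix, so that $R_N=C_N$.

\subsubsection{Specialization}
Fix distinct points $\gamma_{n,j}\in\F$ for $n\in[1:M]$, $j\in[1:e_T]$. Also fix distinct points $\beta_{n,\omega}\in\F$ for $n\in[1:M]$, $\omega\in\Z$. The two families may overlap. The user privately draws independent, uniformly random invertible $L_0\times L_0$ matrices $S_1,\dots,S_K$.

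For the desired message, cut $S_\theta W_\theta$ into $m^K$ pieces of $e$ symbols, one for each block. Use them as the coefficients of polynomials $g_{\bo}$ of degree less than $e$, and set
\begin{equation}\label{eq:des}
u_{n,\theta}(\bo)=\big(g_{\bo}(\gamma_{n,1}),\dots,g_{\bo}(\gamma_{n,e_T})\big).
\end{equation}
For $k\ne\theta$, cut $S_kW_k$ into $m^{K-1}$ pieces of $em=Tm\cdot e_T$ symbols, one for each tuple $\bs=(\sigma_j)_{j\ne\theta}$ with entries in $\Z$. Use them as the coefficients of polynomials $f_{k,\bs}$ of degree less than $Tm$ with coefficients in $\F^{e_T}$. Write $\bo=(\bs,\omega)$ for the block with $\omega_\theta=\omega$ and $\omega_j=\sigma_j$ for $j\neq\theta$, and set
\begin{equation}\label{eq:undes}
u_{n,k}(\bs,\omega)=f_{k,\bs}(\beta_{n,\omega}).
\end{equation}

\emph{Privacy.} Let $|\cT|=T$. The databases in $\cT$ together evaluate each $g_{\bo}$ at $Te_T=e$ distinct points, and each $f_{k,\bs}$ at $Tm$ distinct points. In both cases the evaluation map is a bijection. So for every $k$, desired or not, the coefficients that $\cT$ receives for $W_k$ form a matrix $V_kS_k$, where $V_k$ is invertible and depends only on $k$, $\theta$ and $\cT$. The matrices $V_1S_1,\dots,V_KS_K$ are independent and uniform over the invertible matrices, whatever $\theta$ is. This proves \eqref{eq:priv}.

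\emph{Correctness.} For $N=T$ the user obtains $V_\theta S_\theta W_\theta$, and hence $W_\theta$. Now let $N>T$, and suppose the user has the level-$N$ answers of a set $\cN$ of $N$ databases. For each $\bs$ define
\[
F_{\bs}(x)=\sum_{k\ne\theta}P_{N,\sigma_k}\big(f_{k,\bs}(x)|_{e_N}\big),
\]
a polynomial of degree less than $Tm$ with coefficients in $\F^{\cI_N}$. By \eqref{eq:y} and \eqref{eq:undes},
\begin{equation}\label{eq:split}
y_{n,N}(\bs,\omega)=F_{\bs}(\beta_{n,\omega})+P_{N,\omega}\big(u_{n,\theta}(\bs,\omega)|_{e_N}\big).
\end{equation}
Fix a slot. The second term of \eqref{eq:split} vanishes in this slot whenever the slot is closed for $\omega$, which by (S3) is the case for $mT/N$ values of $\omega$. Letting $n$ range over $\cN$, the user learns this coordinate of $F_{\bs}$ at $N\cdot mT/N=Tm$ distinct points and interpolates it. Doing so for every slot gives $F_{\bs}$.

The user subtracts $F_{\bs}(\beta_{n,\omega})$ from \eqref{eq:split} and inverts $P_{N,\omega}$. This yields $u_{n,\theta}(\bo)|_{e_N}$ for every block and every $n\in\cN$. By \eqref{eq:des}, it now knows each $g_{\bo}$ at $Ne_N=e$ distinct points. Interpolation gives $S_\theta W_\theta$, and hence $W_\theta$. \qed

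\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:con}
The converse is that of \cite{SJ18}. We give a short derivation because the next section needs its equality conditions.

Let $\cN$ be a set of $N\ge T$ databases whose answers satisfy \eqref{eq:corr} for every $\theta$. For $\cJ\subseteq\cN$ and $\cS\subseteq[1:K]$, put
\[
h^\theta(\cJ,\cS)=H\big(A_{\cJ}^{[\theta]}\mid Q^{[\theta]},W_{\overline{\cS}}\big).
\]
The messages are independent of the queries, so this is the expectation of a fixed function of $Q_{\cJ}^{[\theta]}$. By \eqref{eq:priv} it does not depend on $\theta$ when $|\cJ|\le T$, and we then drop the superscript.

Let $h_j^\theta(\cS)$ be the average of $h^\theta(\cJ,\cS)$ over the $j$-subsets $\cJ$ of $\cN$. The increment $h_j^\theta(\cS)-h_{j-1}^\theta(\cS)$ is the average conditional entropy of one answer given $j-1$ others, so it is nonincreasing in $j$. Hence $h_j^\theta(\cS)/j$ is nonincreasing, which is Han's inequality \cite{CT}. For $\theta\in\cS$ we obtain
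\begin{equation}\label{eq:chain}
Nh_1(\cS)\ \ge\ \frac NT\,h_T(\cS)\ \ge\ h_N^\theta(\cS)\ =\ L+h_N^\theta(\cS\setminus\{\theta\})\ \ge\ L+h_T(\cS\setminus\{\theta\}),
\end{equation}
where the equality follows from \eqref{eq:corr}. Define $r_0=0$ and $Nr_s=L+Tr_{s-1}$, that is,
\begin{equation}\label{eq:r}
r_s=\frac LN\Big(1+\frac TN+\cdots+\frac{T^{s-1}}{N^{s-1}}\Big).
\end{equation}
Since $h_T(\emptyset)=0$, induction on $|\cS|$ in \eqref{eq:chain} gives
\begin{equation}\label{eq:lower}
h_T(\cS)\ge Tr_{|\cS|}\qquad\text{for all }\cS.
\end{equation}
In particular,
\[
\sum_{n\in\cN}H\big(A_n^{[\theta]}\mid Q_n^{[\theta]}\big)=Nh_1([1:K])\ge Nr_K=L/C_N.
\]
Applied to the prefixes of length $D_N$, this gives $ND_N\ge L/C_N$ and completes the proof of Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:byz}]
Fix the queries. Suppose two values of $(W_1,\dots,W_K)$ each produce prefixes that agree with the received ones at $N-B$ or more databases. They then agree with each other at $N-2B$ or more databases, so by Theorem \ref{thm:main} they have the same $W_\theta$.

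Conversely, take any scheme that corrects $B$ errors among $N$ prefixes of length $D$. Suppose two message tuples with different $W_\theta$ gave the same prefixes at $N-2B$ of these databases. A received word that follows the first tuple at $B$ of the other databases, and the second tuple at the remaining $B$, would be consistent with both. So any $N-2B$ of the prefixes determine $W_\theta$, and the converse above gives $(N-2B)D\ge L/C_{N-2B}$.
\end{proof}

\section{Proof of Theorem \ref{thm:size}}\label{sec:size}
Fix an $N$-robust scheme that attains capacity, with $N>T$. We start from the equality conditions of the converse. This approach to message size follows \cite{ZX19,TSC}, and conditions like those in the next lemma appear for linear or decomposable schemes in \cite{MM25,DPKK}. The new step comes after the lemma: the entropies of the answers are fixed for every individual query, and not only on average.

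\begin{lemma}\label{lem:eq}
Let $|\cN|=N$ and $\theta\in\cS$. The answers $A_n^{[\theta]}$, $n\in\cN$, have the following properties.
\begin{enumerate}
\item[(i)] Given $(Q^{[\theta]},W_{\overline{\cS}})$, they are independent.
\item[(ii)] Given $(Q^{[\theta]},W_{\overline{\cS}},W_\theta)$, any $T$ of them determine the others.
\item[(iii)] Given $(Q^{[\theta]},W_{\overline{\cS}},W_\theta)$, any $T$ of them are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:attain} and \eqref{eq:chain}, equality holds in \eqref{eq:lower} for $\cS=[1:K]$. Suppose it holds for some $\cS$ of size $s$, and let $\theta\in\cS$. Then
\[
\frac NT\,h_T(\cS)=Nr_s=L+Tr_{s-1}\le L+h_T(\cS\setminus\{\theta\}).
\]
So the last two inequalities of \eqref{eq:chain} are equalities, and \eqref{eq:lower} is an equality for $\cS\setminus\{\theta\}$. By downward induction this holds for every $\cS$ and every $\theta\in\cS$.

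Thus $h_T(\cS)/T=h_N^\theta(\cS)/N$. The $N$ increments of $h_j^\theta(\cS)$ are nonincreasing, and the first $T<N$ of them have the same mean as all $N$. They are therefore all equal, so $h_N^\theta(\cS)=Nh_1(\cS)$. This is (i).

Next, $h_N^\theta(\cS\setminus\{\theta\})$ equals the average of $h(\cT,\cS\setminus\{\theta\})$ over the $T$-subsets $\cT$ of $\cN$, and it is at least each term of this average. So it equals each term, which is (ii).

Statement (iii) is trivial if $\cS=\{\theta\}$. Otherwise apply (i) to the set $\cS\setminus\{\theta\}$, with one of its elements as the desired index. This gives $h(\cT,\cS\setminus\{\theta\})=\sum_{n\in\cT}h(\{n\},\cS\setminus\{\theta\})$. Neither side depends on the desired index, so (iii) follows.
\end{proof}

The conditioning variables are discrete, so (i)--(iii) hold for each of their values that has positive probability. Call a value $\xi$ of the query to database $n$ \emph{possible} if it has positive probability. By \eqref{eq:priv} this does not depend on $\theta$. For a value $w$ of $W_{\overline{\cS}}$, let $X_n(\xi,\cS,w)$ be the answer of database $n$ to $\xi$ when $W_{\overline{\cS}}=w$ and $W_{\cS}$ is uniformly random.

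\begin{lemma}\label{lem:unif}
Let $s^*=K$ if $M>N$, and let $s^*=K-1$ if $M=N$ and $T\ge2$. If $|\cS|=s\le s^*$, then for every $n$, every possible $\xi$ and every $w$, the variable $X_n(\xi,\cS,w)$ is uniform on a set of exactly $2^{r_s}$ points.
\end{lemma}

\begin{proof}
We use induction on $s$. For $s=0$ the answer is constant. Let $s\ge1$, fix $\cS$ and $w$, and choose $\theta\in\cS$. Let $(\xi_1,\dots,\xi_M)$ be any value of $Q^{[\theta]}$ with positive probability. Every possible query to every database occurs in such a tuple. Write $X_n=X_n(\xi_n,\cS,w)$, and let $\cN$ be any set of $N$ databases.

Condition on $W_\theta=v$. By (iii) and the induction hypothesis, any $T$ of the variables $X_n$, $n\in\cN$, are jointly uniform on $2^{Tr_{s-1}}$ points. By (ii), the whole tuple $X_{\cN}$ is then uniform on $2^{Tr_{s-1}}$ points. By \eqref{eq:corr}, its supports for different $v$ are disjoint. So without this conditioning, $X_{\cN}$ is uniform on $2^{L+Tr_{s-1}}=2^{Nr_s}$ points. By (i) its coordinates are independent. Hence each $X_n$ is uniform on its support, and
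\begin{equation}\label{eq:sum}
\sum_{n\in\cN}H(X_n)=Nr_s .
\end{equation}
It remains to show that $H(X_n)=H(X_{n'})$ for all $n\ne n'$.

Suppose first that $M>N$. Choose $N-1$ databases other than $n$ and $n'$, and apply \eqref{eq:sum} to these together with $n$, and then together with $n'$. The claim follows by subtraction.

Suppose now that $M=N$ and $T\ge2$. Since $s\le K-1$, there is an index $\theta'\notin\cS$. The distribution of any \emph{pair} of queries is the same for $\theta$ and $\theta'$. So there is a value $(\xi'_1,\dots,\xi'_N)$ of $Q^{[\theta']}$ with positive probability such that $\xi'_n=\xi_n$ and $\xi'_{n'}=\xi_{n'}$. Put $X'_j=X_j(\xi'_j,\cS,w)$. Apply (ii) and (iii) with the index $\theta'$ and the set $\cS\cup\{\theta'\}$. The messages conditioned on are exactly $W_{\overline{\cS}}$, so
\[
\sum_{j\in\cT}H(X'_j)=H(X'_1,\dots,X'_N)\qquad\text{for every $T$-subset }\cT.
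\]
Since $N>T$, there are $T-1$ databases other than $n$ and $n'$. Completing them by $n$ and then by $n'$ gives $H(X'_n)=H(X'_{n'})$. As $X'_n=X_n$ and $X'_{n'}=X_{n'}$, the claim follows.
\end{proof}

We can now finish the proof. By Lemma \ref{lem:unif}, $2^{r_s}=(2^L)^{r_s/L}$ is an integer for each $s\le s^*$, and $r_s/L$ is rational. Let $\alpha$ be the exponent of any prime in the factorization of $2^L$. Then $\alpha r_s/L$ is an integer for each $s\le s^*$. By \eqref{eq:r}, the numbers
\[
\frac{\alpha r_1}{L}=\frac{\alpha}{N}\qquad\text{and}\qquad\frac{\alpha(r_{s^*}-r_{s^*-1})}{L}=\frac{\alpha}{N}\Big(\frac TN\Big)^{s^*-1}
\]
are both integers. In lowest terms $T/N$ has denominator $\nu_N$, so $N\nu_N^{s^*-1}$ divides $\alpha$. This proves (b), and it proves (a) when $M=N$. When $M>N$, (a) follows from (b). \qed

\section{Conclusion}\label{sec:conc}
The capacity of robust $T$-private PIR can be attained without knowing how many databases will respond, for every number of messages. Attaining it exactly requires exponentially long messages whenever $N>T$ and there is collusion or a spare database. Theorem \ref{thm:size} concerns zero-error schemes that are exactly at capacity. How long the messages must be at rates strictly between $1-T/N$ and $C_N$ is left open.

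One may ask whether a scheme could also be optimal for all \emph{unequal} prefix lengths, as in the asymmetric traffic model of \cite{BUasym}. In general it cannot. Take $K=2$, $T=1$ and $M=3$, and consider the two triples of prefix lengths
\[
(2L/3,\ L/3,\ L/3)\qquad\text{and}\qquad(L/2,\ L,\ 0).
\]
Each suffices for some scheme. After privately permuting the symbols of each message, the user who wants the message $a$ downloads $(a_1,b_1;\ a_2+b_1;\ a_3+b_1)$ in the first case and $(a_2+b_1;\ a_1,b_1)$ in the second.

Suppose that one scheme could decode from both triples. Let $v_n(p)$ be the entropy of the first $pL$ bits of answer $n$ given the queries and $W_1$. It is nondecreasing in $p$, and by privacy it does not depend on $\theta$. When $\theta=1$, the total download is at least $L$ plus the entropy of any one of the downloaded prefixes given the queries and $W_1$. The two triples therefore give $v_1(2/3)\le L/3$ and $v_2(1)\le L/2$. When $\theta=2$, the second triple gives
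\[
L\le v_1(1/2)+v_2(1)\le L/3+L/2,
\]
which is false. So a tradeoff does appear once unequal prefixes are allowed, and it would be interesting to determine it.

\end{document}
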